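\documentclass[oneside,english,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathcal{E}}
\newcommand{\fh}{\mathcal{H}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Forcing an even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briggs and Cox proved that if every $k$ edges of a graph contain an even cycle, then the graph has at most $\lfloor k^2/4\rfloor$ edges, and that for $k\geq 6$ only the balanced complete bipartite graph attains this bound. We give a short, self-contained proof of both statements by looking at a single vertex of maximum degree. The same argument works for multigraphs, which confirms a conjecture of Briggs and Cox. We also shorten the proof of their theorem on the dumbbell.
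\end{abstract}

\maketitle

\section{Introduction and Motivation}

Given a host graph $G$ and a family $\fh$ of forbidden graphs, write $\ex(G,\fh)$ for the largest number of edges in a subgraph of $G$ containing no member of $\fh$. Tur\'an-type problems fix the host, usually $K_n$ or $K_{n,n}$, and ask for this number. Briggs and Cox~\cite{BC} instead bound the number and look for the largest host, setting
\[
\rk_\fh(k):=\sup\bigl\{e(G):\ex(G,\fh)<k\bigr\}.
\]
They write $\rk^*_\fh(k)$ for the same supremum over multigraphs $G$. An equivalent form of the problem was studied earlier by Foucaud, Krivelevich and Perarnau~\cite{FKP}, and Gy\H{o}ri, Salia, Tompkins and Zamora~\cite{GSTZ} later treated paths, complete bipartite graphs and even cycles of a fixed length.

When $\fh$ has no bipartite member, the asymptotics of $\rk_\fh(k)$ follow in a few lines from the Erd\H{o}s--Stone Theorem~\cite[Theorem 1.1]{BC}, and we have nothing to add there. Our subject is the main exact result of~\cite{BC}, which concerns the family $\C_e:=\{C_4,C_6,\dots\}$ of all even cycles.

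\begin{theorem}[Briggs and Cox~{\cite[Theorem 1.2]{BC}}]\label{thm:even}
If $k\geq 4$, then $\rk_{\C_e}(k)=\lfloor k^2/4\rfloor$. The extremal graphs are exactly $K_{\lfloor k/2\rfloor,\lceil k/2\rceil}$ and, when $k=5$, also $K_4$.
\end{theorem}

The proof in~\cite{BC} is the only one we know of. It takes a largest forest of triangles whose component sizes are lexicographically maximal, and bounds the edges between components by an exchange argument. It then splits into two cases according to the order of the forest, each requiring a form of Mantel's Theorem, a quadratic estimate and its own analysis of equality.

We will show that the triangles through one vertex of maximum degree already suffice. The upper bound then takes two short paragraphs, with no cases and no appeal to any other theorem, and the extremal graphs can be read off from it. Briggs and Cox note that their argument is confined to simple graphs, and they conjecture at the end of~\cite[Section 3.1]{BC} that the result persists for multigraphs. A few more lines prove this.

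\begin{theorem}\label{thm:multi}
If $k\geq 4$, then $\rk^*_{\C_e}(k)=\lfloor k^2/4\rfloor$, and the extremal multigraphs are exactly the simple graphs listed in Theorem~\ref{thm:even}.
\end{theorem}

The ingredients are classical. Splitting a graph along the neighborhood of a vertex of maximum degree comes from Erd\H{o}s's proof of Tur\'an's Theorem~\cite{Erdos}; see Bondy~\cite{Bondy} and F\"uredi~\cite{Furedi} for closely related uses. Coloring the edge $xy$ by $x+y$ is the standard way of splitting a clique into matchings. From~\cite{BC} we keep the constructions, the reduction to connected hosts, and the idea of extending a system of triangles to a spanning subgraph. What is new is the choice of triangles and the count that goes with it.

In Section~\ref{sec:cycles} we prove Theorem~\ref{thm:even}, and then Theorem~\ref{thm:multi} in Section~\ref{sec:multi}. Section~\ref{sec:nonu}, which is independent of the rest, gives a shorter proof of the remaining headline result of~\cite{BC}, on the dumbbell. We close with further directions in Section~\ref{sec:conclusion}.

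\subsection{Notation}

Hosts are finite and have no isolated vertices. Outside of Section~\ref{sec:nonu}, they are $2$-uniform and loopless. In a multigraph, the edge count $e(G)$ and the degree $d(x)$ include multiplicities. Two parallel edges do not form a member of $\C_e$, so a multigraph is $\C_e$-free exactly when its underlying simple graph is. For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$, and $e[S]:=e(G[S])$.

\section{Even Cycles}\label{sec:cycles}

We first dispose of disconnected hosts, as in~\cite{BC}.

\begin{obs}\label{obs:connect}
It is enough to prove the upper bounds and the classifications in Theorems~\ref{thm:even} and~\ref{thm:multi} for connected hosts.
\end{obs}

\begin{proof}
Given a disconnected host, pick one vertex in each component and identify these vertices. This creates no loops or parallel edges, and it neither creates nor destroys a cycle. The result is therefore a connected host with the same values of $e(\cdot)$ and $\ex(\cdot,\C_e)$. It has a cut-vertex, so for $k\geq 4$ it is neither $K_{\lfloor k/2\rfloor,\lceil k/2\rceil}$ nor $K_4$. By the connected case, it has fewer than $\lfloor k^2/4\rfloor$ edges whenever $\ex(\cdot,\C_e)<k$.
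\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
\textit{Lower bound.} The graph $K_{\lfloor k/2\rfloor,\lceil k/2\rceil}$ has $\lfloor k^2/4\rfloor$ edges. Its $\C_e$-free subgraphs are forests on at most $k$ vertices, and so have fewer than $k$ edges. Also, $K_4$ has $6=\lfloor 5^2/4\rfloor$ edges, any five of which contain a $C_4$.

\medskip
\textit{Upper bound.} Let $G$ be connected with $\ex(G,\C_e)<k$, and let $v$ be a vertex of maximum degree $\Delta$. Let $N$ be the set of neighbors of $v$ and put $U:=V(G)\setminus N$, so that $v\in U$. Let $t$ be the size of a largest matching in $G[N]$.

Take this matching together with all $\Delta$ edges at $v$. The only cycles so formed are triangles through $v$. As $G$ is connected, we can attach the other $|U|-1$ vertices one at a time, each by one edge to a vertex already present, and this creates no further cycles. We obtain a $\C_e$-free subgraph with $\Delta+t+|U|-1$ edges, whence
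\begin{equation}\label{eq:sub}
\Delta+t+|U|\leq k.
\end{equation}

Next, label the vertices of $N$ by distinct elements of $\Z/\Delta\Z$, and color each edge of $G[N]$ by the sum of the labels of its ends. Each of the $\Delta$ color classes is a matching, so $e[N]\leq\Delta t$. Every other edge of $G$ meets $U$, and thus
\begin{equation}\label{eq:count}
e(G)\leq e[N]+\sum_{u\in U}d(u)\leq\Delta\bigl(t+|U|\bigr)\leq\Delta(k-\Delta)\leq\biggl\lfloor\frac{k^2}{4}\biggr\rfloor.
\end{equation}

\medskip
\textit{Extremal graphs.} Suppose that equality holds throughout~\eqref{eq:count}. Then $U$ is independent, all of its vertices have degree $\Delta$, and
\[
e[N]=\Delta t,\qquad t+|U|=k-\Delta,\qquad \Delta\in\bigl\{\lfloor k/2\rfloor,\lceil k/2\rceil\bigr\}.
\]
The degrees of the vertices in $N$ therefore sum to $\Delta(|U|+2t)$, and this sum is at most $\Delta|N|$. Since also $\Delta\leq(k-\Delta)+1$, we get
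\begin{equation}\label{eq:equal}
|U|+2t\leq|N|\leq\Delta\leq|U|+t+1,
\end{equation}
so $t\leq 1$. Because $G$ is simple, the $\Delta$ edges at any vertex of $U$ go to distinct vertices of $N$. Hence
\begin{equation}\label{eq:join}
\text{$|N|=\Delta$, and each vertex of $U$ is joined to each vertex of $N$ by exactly one edge.}
\end{equation}
If $t=0$, this says that $G\simeq K_{\Delta,k-\Delta}$, as required. If $t=1$, then~\eqref{eq:equal} is tight, so every vertex of $N$ has degree $\Delta=|U|+2$. Thus $G[N]$ is $2$-regular, and having no two disjoint edges, it is a triangle. This gives $\Delta=3$ and $|U|=1$, that is, $G\simeq K_4$ and $k=5$.
\end{proof}

\subsection{Graphs vs.\ Multigraphs}\label{sec:multi}

The proof above needed $G$ to be simple only to obtain~\eqref{eq:join}, provided that we interpret matchings correctly.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The lower bound is unchanged. Let $G$ be a connected multigraph with $\ex(G,\C_e)<k$, and define $v,\Delta,N,U,t$ as before, where a \emph{matching} is now a set of edges any two of which are disjoint or parallel. The subgraph built for~\eqref{eq:sub} is still $\C_e$-free. The labeling of $N$ still exists, as $|N|\leq\Delta$, and its color classes are matchings. So~\eqref{eq:sub} and~\eqref{eq:count} hold, which proves the upper bound.

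Suppose that equality holds in~\eqref{eq:count}. Everything up to and including~\eqref{eq:equal} follows as before. In particular $t\leq 1$, so $G[N]$ has no parallel edges, and it only remains to check~\eqref{eq:join}.

No $u\in U\setminus\{v\}$ is incident to two parallel edges. Indeed, they would lead to $N$, and by attaching $u$ first, using both of them, we would build a $\C_e$-free subgraph with $\Delta+t+|U|=k$ edges. So each such $u$ has $\Delta$ distinct neighbors in $N$. If $t=0$, then $|U|=k-\Delta\geq 2$, so such a $u$ exists and $|N|=\Delta$. If $t=1$, then $|N|=\Delta$ by~\eqref{eq:equal}. Either way $v$ has $\Delta$ distinct neighbors as well, and~\eqref{eq:join} follows.
\end{proof}

\begin{remark}
The subgraphs built in these proofs have no cycle of length at least $4$, while forbidding more cycles cannot spoil the lower bound. Hence both theorems hold, with the same extremal graphs, for every family $\fh$ with $\C_e\subseteq\fh\subseteq\{C_4,C_5,C_6,\dots\}$.
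\end{remark}

\section{Non-uniform Hypergraphs}\label{sec:nonu}

Hosts may now have edges of different sizes. An edge of size $1$ is a \emph{loop}, and a simple host has no repeated edge, so at most one loop per vertex. The \emph{dumbbell} $\D$ consists of a $2$-edge and a loop at each of its ends.

\begin{theorem}[Briggs and Cox~\cite{BC}]\label{thm:dumbbell}
We have $\rk_\D(k)=\bigl\lfloor\frac32(k-1)\bigr\rfloor$ and $\rk^*_\D(k)\sim\phi k$, where $\phi$ is the golden ratio.
\end{theorem}

In~\cite{BC}, the first upper bound is proved by induction on the number of odd cycles, with a random independent set chosen in each. We replace this with the greedy argument for the known fact that a graph with $n$ vertices and $m$ edges has a vertex cover of size at most $(n+m)/3$; see Chv\'atal and McDiarmid~\cite{CM}. For the second statement we follow~\cite{BC}, except that we repeat only the loops, which simplifies the calculation. The golden ratio arises in the same way in the work of Lieberherr and Specker~\cite{LS} on partial satisfiability.

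\begin{proof}
\textit{Simple hosts.} For the lower bound, take $\lfloor(k-1)/2\rfloor$ disjoint dumbbells, with one more disjoint edge if $k$ is even. This host has $\lfloor\frac32(k-1)\rfloor$ edges and extremal number $k-1$.

For the upper bound, we show by induction on $e(G)$ that deleting at most $e(G)/3$ edges makes $G$ free of $\D$. If the copies of $\D$ are pairwise edge-disjoint, delete one edge from each. Otherwise, as a copy is determined by its $2$-edge, two copies with distinct $2$-edges $xy,xz$ share the loop at $x$. Remove this loop and both $2$-edges, apply induction, and then restore $xy$ and $xz$. They lie in no dumbbell, as $x$ has lost its loop. The claim follows, and so $\frac23e(G)\leq\ex(G,\D)\leq k-1$.

\medskip
\textit{Multigraph hosts.} Put $p:=1/\phi$, so that $1-p^2=p$. For the upper bound, place each vertex in a set $S$ independently with probability $p$. Delete the loops outside $S$ and the $2$-edges inside $S$. What remains is $\D$-free, and each edge survives with probability at least $p$, so $p\cdot e(G)<k$.

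For the lower bound, let $G_n$ be $K_n$ with $s:=\lfloor pn\rfloor$ loops at each vertex, so $e(G_n)=\frac12(1+2p)n^2+O(n)$. A $\D$-free subgraph with loops at exactly $j$ vertices has at most
\[
\binom n2-\binom j2+js\leq\binom n2+\binom{s+1}2=\frac{1+p^2}{2}\,n^2+O(n)
\]
edges. Take the largest $n$ for which the middle expression is less than $k$. Then $\ex(G_n,\D)<k$ and $\frac12(1+p^2)n^2=k+O(\sqrt k)$. As $1+p^2=p(1+2p)$, we conclude that $e(G_n)=\phi k+O(\sqrt k)$.
\end{proof}

\section{Conclusion and Further Directions}\label{sec:conclusion}

Briggs and Cox conjecture that $\rk_\fh(k)=\rk^*_\fh(k)$ for every family $\fh$ of simple $r$-uniform hypergraphs. Theorem~\ref{thm:multi} verifies this for $\C_e$, but it does so by computing both sides, and gives no method for general $\fh$.

Since the whole upper bound is the single chain~\eqref{eq:count}, it may also be possible to describe the hosts that nearly attain it.

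\begin{question}
If $\ex(G,\C_e)<k$ and $e(G)\geq k^2/4-m$, how many edges must be added or deleted, in terms of $k$ and $m$, to make $G$ complete bipartite up to isolated vertices?
\end{question}

\end{document}
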